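\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\renewcommand{\AA}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\fB}{\mathfrak B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\Mbar}{\overline{\mathscr M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dv}{\operatorname{div}}

\title{The projective-log correspondence via flat sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

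\begin{document}
\begin{abstract}
Wang and You expressed the genus zero logarithmic Gromov--Witten cycles
of a smooth pair $(X,D)$ through those of
$\PP_X(\OO_X(-D)\oplus\OO_X)$, with one contact condition fewer and no
positivity assumption on $D$. We give a short proof of their theorem
that does not degenerate the target. On a rational curve, tangency to
$D$ says that the equation of $D$ is flat for a canonical logarithmic
connection. The same connection defines a cosection on the projective
bundle side, and this reduces the theorem to one multiplicity.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Consider a smooth divisor $D$ in a smooth complex projective variety
$X$. When $D$ is nef, rational curves maximally tangent to $D$ are
counted, up to an explicit factor, by the local Gromov--Witten
invariants of $\OO_X(-D)$. Takahashi \cite{Tak} predicted this for a
plane cubic, Gathmann \cite{Gat03} confirmed the prediction, and van
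Garrel, Graber and Ruddat \cite{vGGR} established the general case.
Wang and You allowed several contact points by replacing the line bundle
with a $\PP^1$-bundle $P$. They first treated nef $D$, using orbifold
invariants of $P$ \cite{WY24}, and then arbitrary $D$, using logarithmic
invariants \cite{WY26}.

The proof in \cite{WY26} applies birational invariance, passes to
expanded targets, and invokes the degeneration formula. It then needs a
vanishing theorem for most vertices, a multiple cover calculation for
the others, and an analysis of the surviving graphs. Here we prove the
same theorem without any of these steps.

The idea is easiest to see when $D$ is nef and there is one contact
point $p_0$, of order $d$. Let $L=\OO_X(D)$, with section $\sigma$
defining $D$. The local side, with the insertion $-D$ at $p_0$, is the
Euler class of the rank $d$ bundle with fibers $H^1(C,L^{-1}(-p_0))$.
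The dual bundle has fibers $H^0(C,L\otimes\omega_C(p_0))$. In genus
zero, $L|_C$ has exactly one connection $\nabla$ with a simple pole at
$p_0$, so the dual bundle has the section $\nabla\sigma$. On a smooth
curve not contained in $D$, this section vanishes exactly when
$\dv\sigma=dp_0$. This explains the tangency, and dualizing explains the
sign $(-1)^d$. In general the obstruction spaces do not form a bundle,
and the section is replaced by a cosection.

\begin{remark}
Several ingredients are borrowed. Pulling an identity back from a convex
ambient space is a method of Manolache \cite{Man}. The embedding in
Section~\ref{sec:model} is modelled on the one used for $D$ in
\cite[Lemma 4.2]{WY26}, and the variety $V$ in Section~\ref{sec:loc} is
an open part of the blowup in \cite[Section 2]{WY26}. Flatness of
$\sigma$ restates the tangency condition of Gathmann \cite{Gat02}, and
Proposition~\ref{prop:G} parallels his results for a hyperplane. The
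cosection is patterned on that of Chang and Li \cite{CL}. No result of
\cite{vGGR}, \cite{WY24} or \cite{WY26} is used.
\end{remark}

\subsection{The setup and the theorem}
All curves have genus zero, and Chow groups have rational coefficients.
Fix an effective class $\beta\in H_2(X,\mathbb Z)$, integers
$n,n_0\geq0$, and positive integers $k_0,\ldots,k_n$ whose sum is
$d=D\cdot\beta$. Curves carry markings $p_0,\ldots,p_{n+n_0}$. The last
$n_0$ markings always have contact order zero, and we omit them from
lists of orders.

Let $\sigma$ be a section of $L=\OO_X(D)$ defining $D$. The bundle
$P=\PP_X(L^{-1}\oplus\OO_X)$ of rank one quotients has homogeneous
coordinates
\[
x\in H^0(P,H),\qquad y\in H^0(P,H\otimes L^{-1}),\qquad
\text{where }H=\OO_P(1)\otimes L.
\]
We suppress pullbacks of line bundles throughout. The divisors
\[
X_\infty=\{x=0\},\qquad X_\sigma=\{x=\sigma y\},\qquad X_0=\{y=0\}
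\]
are sections of $P\to X$, and $X_0$ is disjoint from the other two.
Put $\gamma=\beta+(d-k_0)f$, where $\beta$ is placed in $X_0$ and $f$ is
the class of a fiber. Then $X_0\cdot\gamma=-k_0$.

Two stacks of basic stable logarithmic maps \cite{AC,Chen,GS} are to be
compared. The stack $\sM_X$ has target $(X,D)$, class $\beta$ and
contact orders $k_0,\ldots,k_n$. The stack $\sM_P$ has target
$(P,X_\infty+X_\sigma)$, class $\gamma$ and contact orders
$(0,0),(k_1,k_1),\ldots,(k_n,k_n)$. Write
$\Mbar(X)=\Mbar_{0,n+n_0+1}(X,\beta)$. Projecting to $X$ and
stabilizing gives proper maps $\pi_{\log}:\sM_X\to\sC$ and
$u_{\log}:\sM_P\to\sC$, where
\[
\sC=\Mbar(X)\times_{X^n}D^n
\]
is formed using the evaluations at $p_1,\ldots,p_n$.

\begin{theorem}[{Wang--You \cite[Theorem 1.2]{WY26}}]\label{thm:main}
In $A_*(\sC)$ we have
\begin{equation}\label{eq:main}
(\pi_{\log})_*[\sM_X]^\vir
=(-1)^{k_0}(u_{\log})_*\bigl(\ev_0^*[X_0]\cap[\sM_P]^\vir\bigr).
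\end{equation}
\end{theorem}

The divisor $D$ need not be nef or connected, and neither disconnected
$D$ nor $n=0$ will require separate treatment.

\subsection{The steps of the proof}
Besides the construction of the logarithmic virtual class, we use two
general tools, virtual pullback \cite{Man} and cosection localization
\cite{KL}. Each is recalled where it is needed.
\begin{enumerate}
\item Section~\ref{sec:model} replaces $(X,D)$ by a line bundle over a
product of projective spaces, together with its zero section.
\item Section~\ref{sec:flat} introduces the locus $G\subset\sC$ where
$\sigma$ is flat. Its dimension is the virtual dimension, and its top
dimensional part is the left side of \eqref{eq:main}.
\item Section~\ref{sec:loc} shows that the right side of
\eqref{eq:main} is also supported on $G$.
\item Section~\ref{sec:mult} computes its coefficient at a general
point of $G$.
\end{enumerate}

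\section{From a smooth pair to a line bundle}\label{sec:model}

Choose a very ample line bundle $M$ on $X$ with $M(D)$ very ample. The
two bundles embed $X$ in $T=\PP^{r_1}\times\PP^{r_2}$, and
$\OO_T(-1,1)$ restricts to $L$. Let $X'$ be the total space of
$\OO_T(-1,1)$ and $D'$ its zero section. Then $\sigma$ gives a closed
embedding $X\subset X'$, transverse to $D'$, with $X\cap D'=D$.

The objects in Theorem~\ref{thm:main} make sense for $(X',D')$ and the
image of $\beta$. They are obtained from those of a projective
completion by restricting to curves over $X'$, so $\pi_{\log}$ and
$u_{\log}$ remain proper. The bundle $T_{X'}(-\log D')$ is an extension
of the tangent bundle of $T$ by $\OO$. Hence
\begin{equation}\label{eq:convex}
H^1\bigl(C,T_{X'}(-\log D')\bigr)=0
\end{equation}
for every genus zero prestable map $C\to X'$. We write $\varpi$ for the
projection of any family of curves, and $\omega$ for its dualizing
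sheaf.

\begin{proposition}\label{prop:model}
If \eqref{eq:main} holds for $(X',D')$, then it holds for $(X,D)$.
\end{proposition}

\begin{proof}
By transversality, $N=N_{X/X'}$ is a quotient of
$T_{X'}(-\log D')|_X$. By \eqref{eq:convex}, $R\varpi_*N$ is then a
vector bundle on $\Mbar(X)$. It gives a perfect obstruction theory for
the embedding $\iota:\Mbar(X)\to\Mbar(X')$, and so a virtual pullback
$\iota^!$. Virtual pullbacks commute with proper pushforward and with
Chern classes, and they send virtual class to virtual class whenever the
three obstruction theories form a compatible triangle
\cite[Section 4, especially Theorem 4.1 and Corollary 4.9]{Man}.

The embeddings $X\subset X'$ and $P=P'\times_{X'}X\subset P'$ are
strict, and a family of maps to $X'$ factors through $X$ exactly when
its stabilization does. So $\sC$, $\sM_X$ and $\sM_P$ are the base
changes along $\iota$ of $\sC'$, $\sM_{X'}$ and $\sM_{P'}$. Apply
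$R\varpi_*$ to the sequences
\[
0\to T^{\log}_X\to T^{\log}_{X'}|_X\to N\to0,\qquad
0\to T^{\log}_P\to T^{\log}_{P'}|_P\to N\to0.
\]
Since stabilization does not change $R\varpi_*N$, this gives the
compatible triangles. Thus $\iota^!$ carries each side of
\eqref{eq:main} for $X'$ to the same side for $X$.
\end{proof}

From now on we drop the primes. Thus $L=\OO_T(-1,1)$, the variety $X$ is
the total space of $L$, and $\sigma$ is the tautological section. A
stable map to $X$ is a stable map $C\to T$ together with a section
$\sigma\in H^0(C,L)$. The stack $\Mbar(T)$ is smooth, and curves with
$\delta$ nodes occur in codimension $\delta$. Put
\[
v=\dim\Mbar(T)+1.
\]

\section{Tangency as flatness}\label{sec:flat}

Connections on a family of curves $C\to S$ are $\OO_S$-linear, and
satisfy the Leibniz rule for $\OO_C\to\Omega_{C/S}\to\omega$.

\begin{lemma}\label{lem:connection}
Let $\cL$ be a line bundle on a family of marked prestable curves of
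genus zero. Let $m_i$ be integers, called weights, with sum $\deg\cL$.
There is a unique connection
\[
\nabla:\cL\to\cL\otimes\omega\bigl(\textstyle\sum p_i\bigr)
\]
with residue $-m_i$ at each $p_i$. It is compatible with base change and
tensor products.
\end{lemma}

\begin{proof}
Uniqueness, and with it the compatibilities, follows from
$\varpi_*\omega=0$. On $\OO(\sum m_ip_i)$ the exterior derivative has
the required residues. After twisting, we may therefore assume that all
$m_i$ are zero. Local connections $\cL\to\cL\otimes\omega$ form an
$\omega$-torsor, so the obstruction to existence is a section of the
line bundle $R^1\varpi_*\omega$. We may work over the stack of all
prestable curves with a line bundle of total degree zero. This stack is
smooth, and smooth curves are dense in it. On smooth curves $\cL$ is
pulled back from the base, so the obstruction vanishes there, and hence
everywhere.
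\end{proof}

A section is \emph{flat} if $\nabla$ kills it. Let $C'$ be a component
of a geometric fiber $C$. For a node $q\in C'$, let $C(q)$ be the part
of $C$ that $q$ separates from $C'$. For any other $q\in C'$, let
$C(q)=\{q\}$. Define
\[
m_q=\sum_{p_i\in C(q)}m_i-\deg\cL|_{C(q)}.
\]

\begin{lemma}\label{lem:flat}
A nonzero rational section $\phi$ of $\cL|_{C'}$ is flat if and only if
$\dv\phi=\sum_{q\in C'}m_q\,q$.
\end{lemma}

\begin{proof}
The residues of $\nabla$ on the two branches of a node are opposite. On
each component they add up to minus the degree of $\cL$ there. Summing
over $C(q)$ shows that $\nabla|_{C'}$ has residue $-m_q$ at $q$. So
$\nabla\phi/\phi$ is a one-form on $C'\simeq\PP^1$ with at most simple
poles and with residues $\operatorname{ord}_q\phi-m_q$. It is zero
exactly when all its residues are.
\end{proof}

Give $L$ the weights $(k_0,\ldots,k_n)$. Let $G\subset\sC$ be the
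reduced closed substack where $\sigma$ is flat. Let $G^\circ\subset G$
be the open substack where the curve is smooth and $\sigma\neq0$, so
that $\dv\sigma=\sum k_ip_i$. It is a $\mathbb G_m$-torsor over the
locus of smooth curves in $\Mbar(T)$, and so has pure dimension $v$.

\begin{proposition}\label{prop:G}
We have $(\pi_{\log})_*[\sM_X]^\vir=[\overline{G^\circ}]$ and
$\dim(G\setminus G^\circ)<v$.
\end{proposition}

\begin{proof}
By \eqref{eq:convex}, the stack $\sM_X$ is logarithmically smooth and
its virtual class is its fundamental class. The locus with trivial
logarithmic structure is therefore dense. That locus is $G^\circ$, which
proves the first claim.

The fibers of $G\to\Mbar(T)$ are the spaces of flat sections. On one
component, flat sections form a space of dimension at most one. The same
bound holds on the union of two adjacent components. Indeed, let $m$ and
$-m$ be the orders that Lemma~\ref{lem:flat} prescribes at their common
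node. If $m\ne0$, a regular flat section vanishes on one of the two
components. If $m=0$, it is determined on both by its value at the node.
A curve with $\delta\geq1$ nodes has $\delta+1$ components, so its flat
sections form a space of dimension at most $\delta$. Such curves
contribute dimension at most $(v-1-\delta)+\delta=v-1$ to $G$. Smooth
curves with $\sigma=0$ also contribute $v-1$.
\end{proof}

\section{Localizing the virtual class of the projective bundle}
\label{sec:loc}

\subsection{Logarithmic maps as pairs of sections}
Let $\cA=[\AA^1/\mathbb G_m]$, with universal line bundle and section
$(H,x)$. A logarithmic map $C\to\cA$ is a section $\bar x$ of the
characteristic sheaf $\overline M_C$. Basic prestable maps to $\cA$ form
an algebraic stack, logarithmically \'etale over the stack
$\mathfrak M$ of prestable curves \cite[Section 3]{AW}.

Let $\fB$ be the stack of basic prestable logarithmic maps to
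$T\times\cA$ of class $\beta$ and contact orders $(0,k_1,\ldots,k_n)$.
As $T$ is convex, $\fB$ is logarithmically smooth over $\mathfrak M$.
Hence $\fB$ is reduced, and the smooth curves with
$\dv x=\sum_{i=1}^nk_ip_i$ are dense in it. In particular $\fB$ has pure
dimension $v-1$.

Give $H$ the weights $(0,k_1,\ldots,k_n)$. Then \emph{$x$ is flat},
since it is flat over a dense open substack of $\fB$. The bundle
\[
F=L\otimes H^{-1}
\]
has degree $k_0$ and weights $(k_0,0,\ldots,0)$. Its connection is
therefore a map
\[
\nabla:F\to F':=F\otimes\omega(p_0).
\]

\begin{lemma}\label{lem:sections}
The stack $\sM_P$ is open in the stack over $\fB$ of pairs of sections
$(s,y)$ of $F\oplus F^{-1}$, and $\sigma=sx$. Its virtual class is given
by the relative obstruction theory $R\varpi_*(F\oplus F^{-1})$.
\end{lemma}

\begin{proof}
The sections $x$ and $x'=x-\sigma y$ define a strict map $P\to\cA^2$.
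Let $V\to P$ be the pullback of the diagonal $\cA\to\cA^2$. It is
logarithmically \'etale, and a logarithmic map $C\to P$ lifts to $V$,
uniquely, if and only if $\bar x=\bar x'$.

This condition holds for every map in $\sM_P$. On a geometric fiber,
$\bar x-\bar x'$ is a piecewise linear function on the dual tree. Its
slopes along the legs are zero. It is balanced at every vertex, because
$x$ and $x'$ are sections of the same line bundle. Working inward from
the leaves, we see that it is constant. Since $X_0\cdot\gamma\ne0$, the
curve meets $X_0$, where $\bar x=\bar x'=0$. So the constant is zero.
Thus we may replace $P$ by $V$ without changing the moduli problem or
its obstruction theory.

A point of $V$ is a point of $P$ together with a unit $1-w$ such that
$x'=(1-w)x$, that is, $wx=\sigma y$. As $x$ and $y$ have no common zero,
this says that $\sigma=sx$ and $w=sy$ for a unique $s\in F$. Hence $V$
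is the open part
\[
\{(x,y)\neq(0,0),\ sy\ne1\}
\]
of the vector bundle $F\oplus F^{-1}$ over $T\times\cA$, with the
pulled back logarithmic structure. Logarithmic maps to $T\times\cA$ are
unobstructed, and the lemma follows.
\end{proof}

Let $\sN\subset\sM_P$ be the zero locus of $y(p_0)$, and let
$u:\sN\to\sC$ be the restriction of $u_{\log}$. Over $\fB$, the stack
$\sN$ has the obstruction theory $R\varpi_*(F\oplus F^{-1}(-p_0))$. This
has rank one, so the virtual dimension of $\sN$ is $v$. The sequence
$0\to F^{-1}(-p_0)\to F^{-1}\to F^{-1}|_{p_0}\to0$ gives a compatible
triangle, and therefore
\begin{equation}\label{eq:N}
(u_{\log})_*\bigl(\ev_0^*[X_0]\cap[\sM_P]^\vir\bigr)=u_*[\sN]^\vir.
\end{equation}

\subsection{The cosection}
The bundles $F^{-1}(-p_0)$ and $F'$ are Serre dual. Using the duality
pairings, define a cosection of the obstruction sheaf of $\sN$ by
\[
\theta:R^1\varpi_*F\oplus R^1\varpi_*F^{-1}(-p_0)\to\OO_\sN,\qquad
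\theta(\dot s,\dot y)=\langle y,\nabla\dot s\rangle
+\langle\dot y,\nabla s\rangle.
\]
Let $Z\subset\sN$ be its zero scheme.

Here is a local description. Every point of $\fB$ has a smooth
neighborhood $S\to\fB$ over which the curve has a divisor $\Delta$, made
of disjoint sections avoiding the nodes and markings, such that
$H^1(F(\Delta))=H^1(F'(2\Delta))=0$ on all fibers. The connection gives
a commutative square of vector bundles on $S$:
\[
\begin{tikzcd}
A_0=\varpi_*F(\Delta)\arrow[r,"a"]\arrow[d,"\nabla_0"']
&A_1=\varpi_*\bigl(F(\Delta)/F\bigr)\arrow[d,"\nabla_1"]\\
B_0=\varpi_*F'(2\Delta)\arrow[r,"b"]
&B_1=\varpi_*\bigl(F'(2\Delta)/F'\bigr).
\end{tikzcd}
\]
The rows represent $R\varpi_*F$ and $R\varpi_*F'$. By duality,
$-b^\vee:B_1^\vee\to B_0^\vee$ represents $R\varpi_*F^{-1}(-p_0)$, and
with this sign the duality pairings become evaluation. Thus
$\sN_S=\sN\times_\fB S$, with its obstruction theory, is the zero scheme
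of the section
\[
e(s,y)=(as,-b^\vee y)\quad\text{of}\quad E=A_1\oplus B_0^\vee
\]
on an open subset $Y$ of the total space of $A_0\oplus B_1^\vee$. The
cosection $\theta$ is induced by
\[
\Theta=(\nabla_1^\vee y,\nabla_0s):E\to\OO_Y,
\]
and on all of $Y$ we have
\begin{equation}\label{eq:isotropic}
\Theta(e)=\langle y,(\nabla_1a-b\nabla_0)s\rangle=0.
\end{equation}

\begin{lemma}\label{lem:Z}
The substack $Z\subset\sN$ is defined by $\nabla s=\nabla y=0$. Its
image under $u$ lies in $G$.
\end{lemma}

\begin{proof}
On $\sN_S$ we have $\nabla_0s=\nabla s$. The section $y$ pairs with
$B_1$ by taking residues along $\Delta$, and
\[
\operatorname{Res}_\Delta(y\nabla\dot s)
=-\operatorname{Res}_\Delta(\dot s\nabla y)\qquad(\dot s\in A_1).
\]
So $\nabla_1^\vee y=0$ if and only if the section $\nabla y$ of
$F^{-1}\otimes\omega$ vanishes on $\Delta$. This is equivalent to
$\nabla y=0$, because
$H^0(F^{-1}\otimes\omega(-\Delta))=H^1(F(\Delta))^\vee=0$ on all fibers.

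On $Z$ both $s$ and $x$ are flat, so $\sigma=sx$ is flat. Stabilization
does not change the numbers $m_q$ of $L$ on the surviving components. By
Lemma~\ref{lem:flat}, $\sigma$ remains flat.
\end{proof}

\subsection{The localized class}
We recall the localized Gysin map $0^!_{E,\Theta}$ of Kiem and Li
\cite[Sections 2--3]{KL}. Let $E$ be a vector bundle, or a bundle stack,
with a cosection $\Theta$. The map $0^!_{E,\Theta}$ takes Chow classes
on $\ker\Theta\subset E$ to Chow classes on the zero scheme of $\Theta$,
and it refines the ordinary Gysin map $0^!_E$. On cycles lying over the
zero scheme it is $0^!_E$. For any other integral cycle $W$, it is
\begin{equation}\label{eq:KL}
0^!_{E,\Theta}[W]=-\rho_*\bigl(\Xi\cdot0^!_K[\widetilde W]\bigr).
\end{equation}
Here $\rho$ is the blowup of the zero scheme, $\Xi$ is its exceptional
divisor, $K=\ker(E\to\OO(-\Xi))$, and $\widetilde W\subset K$ is the
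strict transform. These operations commute with smooth pullback.

The normal cone $C_{\sN_S/Y}\subset E$ is the limit of the graphs of
$te$ as $t\to\infty$. By \eqref{eq:isotropic}, it lies in $\ker\Theta$.
We may therefore apply the localized Gysin map of $\theta$ to the
intrinsic normal cone of $\sN$ over $\fB$. The result is a class
\[
[\sN]^\loc\in A_v(Z)
\]
whose pushforward to $\sN$ is $[\sN]^\vir$, and whose pullback to
$Z_S=Z\times_\fB S$ is $0^!_{E,\Theta}[C_{\sN_S/Y}]$.

Localized classes are deformation invariant \cite[Theorem 5.2]{KL}. We
need only the following case. If $Y$ is smooth and $e$ varies over
$\AA^1$, with $\Theta(e)=0$ throughout and with $\{e=\Theta=0\}$
unchanged, then $0^!_{E,\Theta}[C_{\{e=0\}/Y}]$ is unchanged. The next
lemma slightly extends the example at the end of \cite[Section 2]{KL}.

\begin{lemma}\label{lem:sign}
Let $E=E'\oplus E''$ be a vector bundle on a smooth variety $Y$, with
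$r=\rk E'>0$. Let $e=(e',e'')$ be a section and $\Theta$ a cosection,
with $\Theta|_{E''}=0$ and $\Theta(e)=0$. Suppose that $e'$ vanishes on
the zero scheme of $\Theta$, and that the scheme
$\Sigma=\{e=\Theta=0\}$ has pure codimension $\rk E$. Then
\[
0^!_{E,\Theta}[C_{\{e=0\}/Y}]=(-1)^r[\Sigma].
\]
\end{lemma}

\begin{proof}
Scaling $e'$ does not change $\Sigma$, so we may assume $e'=0$. Near
$\Sigma$, the components of $e''$ and $\Theta|_{E'}$ form a regular
sequence. So the normal cone is the bundle $E''$ on $\{e''=0\}$, and
$\Xi$ is a $\PP^{r-1}$-bundle over $\Sigma$. Moreover $K=K'\oplus E''$,
where $K'$ restricts to $\ker(\OO^r\to\OO(1))$ on each $\PP^{r-1}$.
Formula \eqref{eq:KL} gives
$-\rho_*(c_{r-1}(K')\cap[\Xi])=(-1)^r[\Sigma]$.
\end{proof}

\section{The generic contribution and the conclusion}\label{sec:mult}

Let $Z^\circ$ be the open substack of $Z$ lying over $G^\circ$.

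\begin{lemma}\label{lem:points}
Over each geometric point $C_0\to X$ of $G^\circ$ lies exactly one point
of $Z^\circ$. Its curve is $C_0\cup C_1\cup\cdots\cup C_n$, with $C_0$
mapped to $X_0$. The tail $C_i$ is a $k_i$-fold cover of a fiber of $P$,
totally ramified at its node and at $p_i$. The automorphisms that are
trivial on $C_0$ form the group $\prod_{i=1}^n\mu_{k_i}$.
\end{lemma}

\begin{proof}
The curve of any such point consists of $C_0$ and some trees. Each tree
maps to a fiber of $P$ and has at most one marking. The function $sy$
vanishes at $p_0$, so it is zero. On $C_0$ we have $sx=\sigma\ne0$.
Hence $y=0$ on $C_0$, and $x$ has no zeros there. Apply
Lemma~\ref{lem:flat} to $x|_{C_0}$. It shows that each $p_i$ with
$1\le i\le n$ lies on a tree $C_i$ of $H$-degree $k_i$, and that any
other tree has degree zero. Stability excludes trees of degree zero.

Let $C'$ be a nonconstant component of $C_i$. The fiber coordinate $x/y$
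is a flat rational section of $L|_{C'}$. Lemma~\ref{lem:flat} gives
$\dv(x/y)=k_i(q'-q)$, where $q$ and $q'$ are the points of $C'$ leading
to $C_0$ and to $p_i$. So $q\ne q'$, and $C'$ is a totally ramified
cover carrying the whole degree of $C_i$. Stability forces $C_i=C'$.

Conversely, on the curve described, $x=x'$ has divisor
$\sum_{i=1}^nk_ip_i$. So the map has a unique basic logarithmic
structure, and $s$ and $y$ are flat by Lemma~\ref{lem:flat}. The
automorphisms in question are the deck transformations of the tails.
\end{proof}

\begin{proposition}\label{prop:mult}
The stack $Z^\circ$ has pure dimension $v$, and
\[
[\sN]^\loc|_{Z^\circ}=(-1)^{k_0}[Z^\circ]
=(-1)^{k_0}k_1\cdots k_n\,[Z^\circ_{\mathrm{red}}].
\]
\end{proposition}

\begin{proof}
We work in a chart, near a point of $Z_S$ that lies over $Z^\circ$ and
over $0\in S$. We twice use the following consequence of Nakayama's
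lemma. Given a map of vector bundles, suppose that a basis of its kernel
at $0$ lifts to sections killed by the map. Then near $0$ the map is
split injective on a complement to the span of these sections.

\emph{The base.} The section $x$ vanishes identically on no component of
the central fiber. So $\fB\to\mathfrak M$ is strict, and hence smooth,
at this point. Thus $S$ is smooth, and the smoothing parameters
$t_1,\ldots,t_n$ of the nodes are part of a coordinate system. Over
$\{t_i=0\}$ the tail $C_i$ sweeps out a Cartier divisor $\mathcal C_i$
in the total space of the curve. Its equation near $p_i$ is $t_i$. Since
$F$ has degree $d$ on $C_0$ and $-k_i$ on $C_i$, after shrinking $S$ we
have
\[
F\simeq\OO\bigl(k_0p_0+k_1\mathcal C_1+\cdots+k_n\mathcal C_n\bigr).
\]
Let $s_0$ be the canonical section of this bundle. It is flat, because
it is flat on the smooth fibers.

By Lemma~\ref{lem:flat}, the flat sections of $F(\Delta)$ on the central
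fiber are the multiples of $s_0$. The flat sections of $F^{-1}(-p_0)$
there vanish on $C_0$, and they have a basis with one element on each
tail. The first of these facts gives splittings
\begin{equation}\label{eq:split}
A_0=\OO s_0\oplus A',\qquad B_0=A'\oplus B'',
\end{equation}
in which $\nabla_0$ kills $s_0$ and is the identity on $A'$.

\emph{The multiplicity.} By \eqref{eq:split}, on $Z_S$ the section $s$
is a unit multiple of $s_0$. Also $y(p_i)$ is a unit for $1\le i\le n$,
and $sy=0$ because $sy$ vanishes along $p_0$. Evaluating at $p_i$ gives
$t_i^{k_i}=0$. So $Z_S$ lies over the subscheme
\[
S_0=\{t_1^{k_1}=\cdots=t_n^{k_n}=0\}.
\]
Now $t_i^{k_i}/s_0$ is a regular flat section of $F^{-1}$ in a
neighborhood of $\mathcal C_i$, and it is nonzero at $p_i$. Over $S_0$
it vanishes away from $\mathcal C_i$. It therefore extends by zero to a
flat section $y_i$ of $F^{-1}(-p_0)$ over $S_0$. The sections
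$s_0,y_1,\ldots,y_n$ solve the linear equations $e=\Theta=0$ over $S_0$,
and they restrict to a basis of the solutions at $0$. Hence $Z_S$ is
open in $S_0\times\AA^{n+1}$. It has pure dimension $\dim S+1$ and
multiplicity $k_1\cdots k_n$. In particular
$\dim Z^\circ=\dim\fB+1=v$, so the coefficients of
$[\sN]^\loc|_{Z^\circ}$ can be read off in charts.

\emph{The sign.} Use \eqref{eq:split} to write $E=E'\oplus E''$, with
$E'=A_1\oplus(A')^\vee$ and $E''=(B'')^\vee$. Then $\Theta$ vanishes on
$E''$. If $s'$ denotes the $A'$-component of $s$, the relation
$b\nabla_0=\nabla_1a$ gives
\[
\Theta|_{E'}=(\nabla_1^\vee y,\ s'),\qquad
e'=\bigl(as',\ -(a^\vee\nabla_1^\vee y)|_{A'}\bigr).
\]
So $e'$ vanishes on the zero scheme of $\Theta$. Finally,
$\dim Y-\rk E=\dim S+1=\dim Z_S$, and
\[
\rk E'=\rk A_1+\rk A_0-1=2\rk A_1+\chi(F)-1=2\rk A_1+k_0.
\]
By Lemma~\ref{lem:sign}, the class $[\sN]^\loc$ pulls back to
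$(-1)^{k_0}[Z_S]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:model}, we may assume that $X$ is the total
space of $L$ over $T$. By Lemma~\ref{lem:Z}, we have a class
$u_*[\sN]^\loc\in A_v(G)$. By Lemma~\ref{lem:points}, the map
$Z^\circ_{\mathrm{red}}\to G^\circ$ has degree $1/(k_1\cdots k_n)$. So
Proposition~\ref{prop:mult} shows that this class restricts to
$(-1)^{k_0}[G^\circ]$ on $G^\circ$. Since $\dim(G\setminus G^\circ)<v$,
it equals $(-1)^{k_0}[\overline{G^\circ}]$. Pushing forward to $\sC$,
and using \eqref{eq:N} and Proposition~\ref{prop:G}, we obtain
\[
(u_{\log})_*\bigl(\ev_0^*[X_0]\cap[\sM_P]^\vir\bigr)
=(-1)^{k_0}[\overline{G^\circ}]
=(-1)^{k_0}(\pi_{\log})_*[\sM_X]^\vir.\qedhere
\]
\end{proof}

\end{document}
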